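\documentclass{amsart}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{cori}[thm]{Corollary}

\begin{document}
\title[Rigidity of superminimal surfaces]{Rigidity of superminimal surfaces in the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a superminimal surface in the complex projective plane, and in particular any minimal two-sphere, is determined up to an ambient isometry by its induced metric.
\end{abstract}

\maketitle

\section{Introduction}
Minimal surfaces that are built from holomorphic data are often determined by their intrinsic geometry. Calabi \cite{Cal} proved that a holomorphic curve in complex projective space is determined up to a unitary transformation by its induced metric, and Barbosa \cite{Bar} proved the corresponding statement for minimal two-spheres in round spheres. We consider the same question for minimal surfaces in complex projective space that are not holomorphic.

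Eells and Wood \cite{EW} showed that every harmonic map from $S^2$ to $\CP^r$ is a member of the Frenet frame of a holomorphic curve. Maps of this kind, defined on any Riemann surface, are branched minimal immersions and are called \emph{isotropic} or \emph{superminimal}. They are determined by the induced metric together with the K\"ahler angle \cite{BJRW,BW}. The rigidity problem asks whether the metric alone is enough. It was studied for compact surfaces by Chi and Mo \cite{CM} and by Cukierman \cite{Cuk}. Cukierman proved rigidity in $\CP^2$ when the degree is small compared with the genus, and obtained weaker results, including rigidity up to finitely many choices, in higher dimensions. We settle the problem in $\CP^2$. There is no condition on the degree, the genus or the branch points, and the surface need not be compact.

Our tool is the \emph{kernel} of a holomorphic map $h:S\to\CP^N$, where $S$ is a connected Riemann surface. We write $h$ also for a nowhere vanishing local holomorphic lift to $\C^{N+1}$, and put
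\[
K_h(z,w)=\sum_i h_i(z)\overline{h_i(w)},\qquad
\gamma_h=\partial_z\partial_{\bar z}\log|h|^2 .
\]
The Fubini--Study metric is normalised so that $h$ induces the metric $\gamma_h|dz|^2$. The kernel is a holomorphic section of a line bundle on $S\times\bar S$, and by Calabi's polarisation argument its zero divisor depends only on the metric. Norbury \cite{Nor} uses this principle to recover the spectral curve of a hyperbolic monopole from a curvature form on the two-sphere. The metric of a superminimal surface gives the product of two kernels, and the difficulty is to separate the factors. We will do so using the Newton polygon of the product at a point of its zero divisor.

We now describe the maps. A holomorphic curve $f:S\to\CP^2$ is \emph{full} if its image is not contained in a line. Its dual curve is $f^*=[f\times f']$, extended across the zeros of $f\times f'$. The dual is also full, and $f^{**}=f$. The \emph{Gauss transform} of $f$ is
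\[
\phi_f=\bigl(f\oplus\overline{f^*}\bigr)^\perp:S\to\CP^2,
\]
the orthogonal complement of $f$ in its osculating plane. It satisfies
\begin{equation}\label{eq:equiv}
\phi_{f^*}=\overline{\phi_f},\qquad \phi_{Uf}=U\phi_f\quad (U\in U(3)).
\end{equation}
The superminimal maps $S\to\CP^2$ are the non-constant holomorphic maps, the non-constant antiholomorphic maps, and the Gauss transforms of full curves \cite{EW}. Two maps are \emph{congruent} if they differ by an isometry of $\CP^2$, that is, by a unitary transformation possibly followed by complex conjugation.

At each point of $S$, the non-zero linear combinations of the components of a full curve vanish to exactly three orders, $0$, $m$ and $m+n$. We call $(m,n)$ the \emph{type} of the curve at that point. The type is $(1,1)$ at a general point, $(1,2)$ at an ordinary flex and $(2,1)$ at an ordinary cusp.

\begin{thm}\label{th:type}
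Let $S$ be compact, and let $f,g:S\to\CP^2$ be full holomorphic curves whose Gauss transforms induce the same metric. If $f$ and $g$ have types $(m,n)$ and $(\tilde m,\tilde n)$ at a point of $S$, then $m+n=\tilde m+\tilde n$.
\end{thm}

Theorem~\ref{th:type} implies that the sines of the two K\"ahler angles have constant ratio, and the equation satisfied by the K\"ahler angle forces this ratio to be one. That proves rigidity for compact surfaces. On an arbitrary surface, either the curves factor through a compact surface or Bertini's theorem separates the two kernels. This gives the main result.

\begin{thm}\label{th:main}
Let $S$ be any connected Riemann surface. Two superminimal maps $S\to\CP^2$ that induce the same metric are congruent.
\end{thm}

Every non-constant harmonic map from the two-sphere to $\CP^2$ is superminimal \cite{EW}. It is weakly conformal, so its energy density determines its induced metric.

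\begin{cori}
A harmonic map $S^2\to\CP^2$ is determined up to congruence by its energy density.
\end{cori}

We do not prove rigidity in $\CP^r$ for $r\geq3$. There the kernel gives an explicit bound that does not depend on $r$ or on the genus.

\begin{thm}\label{th:finite}
Let $S$ be compact. Up to unitary equivalence, a metric of area $\pi d$ on $S$ is induced by at most $2^d$ linearly full superminimal maps, counted in all the spaces $\CP^r$ together.
\end{thm}

\section{The kernel}\label{sec:kernel}
Let $f$ be a full curve, and let $e_0,e_1,e_2$ be a local unitary frame spanning the lines $f$, $\phi_f$, $\overline{f^*}$. Since $f^*\cdot f=f^*\cdot f'=0$, we have $\langle de_0,e_2\rangle=0$. So the metrics induced by $f$ and $f^*$ are $|\langle de_0,e_1\rangle|^2$ and $|\langle de_2,e_1\rangle|^2$, and $\phi_f$ induces their sum
\begin{equation}\label{eq:metric}
(\gamma_f+\gamma_{f^*})\,|dz|^2 .
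\end{equation}
This is also the metric induced by the holomorphic curve
\[
\psi_f=f\otimes f^*:S\to F=\{[x\otimes y]\ |\ x\cdot y=0\}\subset\CP^7,
\]
whose kernel is $K_fK_{f^*}$. As in \cite{Cuk}, we begin by applying Calabi's theorem to this curve. We recall its short proof.

\begin{lemma}[Calabi]\label{th:calabi}
If two holomorphic maps $h,k$ from $S$ to projective spaces induce the same metric, then $k=A\circ h$ for a linear isometry $A$ from the span of $h$ onto the span of $k$.
\end{lemma}
\begin{proof}
On a disc, $\log|h|^2-\log|k|^2$ is harmonic, so we can rescale the lift $k$ by a holomorphic function to get $|h|=|k|$. The function $K_h-K_k$ is holomorphic in $(z,\bar w)$ and vanishes for $z=w$, so it is zero. Thus $h(z)\mapsto k(z)$ preserves inner products and extends to a linear isometry. By the identity theorem, the spans over the disc are the spans over $S$, and $k=A\circ h$ on $S$.
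\end{proof}

Suppose that $\phi_f$ and $\phi_g$ induce the same metric. Then $\psi_g=A\circ\psi_f$, and near any point we can choose lifts with $g\otimes g^*=A(f\otimes f^*)$. We always use such lifts. The components of $\psi_f$ and of $\psi_g$ then span the same space of germs at each point, and near each pair of points
\begin{equation}\label{eq:product}
K_fK_{f^*}=K_gK_{g^*}.
\end{equation}

Let $f$ have type $(m,n)$ at a point. The Wronskian $W(x,y)=xy'-x'y$ of two germs of distinct orders $i,j$ has order $i+j-1$. So the linear combinations of the components of $f\times f'$ have orders $m-1$, $m+n-1$ and $2m+n-1$. It follows that $f^*$ has type $(n,m)$, and that
\begin{equation}\label{eq:ab}
f\times f'=a\,f^*,\qquad f^*\times (f^*)'=b\,f,
\end{equation}
for holomorphic germs $a$ and $b$ of orders $m-1$ and $n-1$.

\begin{lemma}\label{th:orders}
Let $f$ have type $(m,n)$ at $z_0$, and let $E$ be the set of vanishing orders at $z_0$ of the non-zero linear combinations of the components of $\psi_f$. Then $E$ has at most eight elements, its least positive element is $\min(m,n)$, and it contains
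\begin{equation}\label{eq:orders}
0,\quad m,\quad n,\quad m+n,\quad 2m+n,\quad m+2n,\quad 2m+2n .
\end{equation}
\end{lemma}
\begin{proof}
The number of elements of $E$ is the dimension of the span of the components. This is at most eight, because the nine components satisfy $f\cdot f^*=0$. The span is generated by the products of three germs of orders $0,m,m+n$ with three germs of orders $0,n,m+n$, which gives (\ref{eq:orders}). Exactly one of these products is non-zero at $z_0$. A germ in the span that vanishes at $z_0$ is a combination of the other eight, so its order is at least $\min(m,n)$.
\end{proof}

\begin{cor}\label{th:hol}
Theorem~\ref{th:main} holds if one of the two maps is holomorphic or antiholomorphic.
\end{cor}
\begin{proof}
The list (\ref{eq:orders}) always has at least five distinct entries, so $\psi_f$ spans a space of dimension at least five. By Lemma~\ref{th:calabi}, a Gauss transform cannot induce the same metric as a holomorphic or antiholomorphic map to $\CP^2$. After complex conjugation we may therefore assume that both maps are holomorphic. The isometry given by Lemma~\ref{th:calabi} extends to an element of $U(3)$.
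\end{proof}

We next describe $K_f$ and $K_{f^*}$ near an arbitrary point $(z_0,w_0)$ of $S\times\bar S$. Take local coordinates $z$ and $w$ centred at $z_0$ and $w_0$, and put $u=\bar w$. The kernels are holomorphic germs in $(z,u)$. A \emph{unit} is a germ that does not vanish at the origin.

\begin{lemma}\label{th:normal}
Let $f$ have type $(m,n)$ at $z_0$ and type $(k,l)$ at $w_0$. Put $(c_0,c_1,c_2)=(0,m,m+n)$. There is an ordering $(d_0,d_1,d_2)$ of $0,k,k+l$ such that
\[
K_f=\sum_{i=0}^2\varepsilon_i\,z^{c_i}u^{d_i},\qquad
K_{f^*}=\sum_{i=0}^2\varepsilon_i^*\,z^{m+n-c_i}u^{k+l-d_i}
\]
for units $\varepsilon_i$ and $\varepsilon_i^*$.
\end{lemma}
\begin{proof}
Let $V$ be the span of the germs $f_i(z)$, and let $V'$ be the span of the germs $\overline{f_i(w)}$, viewed as functions of $u$. Since $f$ is full, $K_f\in V\otimes V'$ is non-degenerate and identifies $V'$ with the dual of $V$. The order of vanishing defines a complete flag in each of $V$ and $V'$, and taking annihilators turns the flag in $V'$ into a second flag in $V$. Any two complete flags have a common adapted basis. Let $x_0,x_1,x_2$ be such a basis of $V$, numbered so that $x_i$ has order $c_i$. The dual basis $y_0,y_1,y_2$ is adapted to the flag in $V'$, so the orders $d_i$ of the $y_i$ are $0,k,k+l$ in some order. The first formula is $K_f=\sum x_i(z)y_i(u)$.

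Write $K=K_f$, and apply the Cauchy--Binet formula to the two expressions $\sum f_i(z)\overline{f_i(w)}$ and $\sum x_iy_i$ for $K$. By (\ref{eq:ab}),
\[
a(z)\overline{a(w)}\,K_{f^*}=KK_{zu}-K_zK_u=\sum_{i<j}W(x_i,x_j)\,W(y_i,y_j).
\]
If $\{h,i,j\}=\{0,1,2\}$, then $W(x_i,x_j)/a(z)$ has order $c_i+c_j-m=m+n-c_h$. In the same way $W(y_i,y_j)/\overline{a(w)}$ has order $k+l-d_h$. This gives the second formula.
\end{proof}

The \emph{Newton polygon} of a non-zero germ in $(z,u)$ is the convex hull of the quadrants $(i,j)+\R^2_{\geq0}$, taken over the monomials $z^iu^j$ that occur in it. By an \emph{edge} we mean a bounded edge. An edge from $(i,j+q)$ to $(i+p,j)$ is denoted $[p,q]$. It has \emph{width} $p$ and \emph{steepness} $q/p$, and we list the edges in order of decreasing steepness.

The Newton polygon of a product is the Minkowski sum of the polygons of the factors, since initial forms multiply. Its edges are therefore obtained by merging the two lists and adding any edges of equal steepness.

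\begin{prop}\label{th:polygon}
Let $f$ have type $(m,n)$ at $z_0$, let $w_0$ be any point of $S$, and let $N$ be the Newton polygon of $K_fK_{f^*}$ at $(z_0,w_0)$.
\begin{enumerate}
\item If $N$ has at least two edges, then its second edge has width $m+n$.
\item If $N$ has exactly one edge, then its width is $m$, $n$ or $2m+2n$.
\item If $K_{f^*}(z_0,w_0)=0$, then $N$ has an edge. If in addition this is the only edge, then its width is $n$ or $2m+2n$.
\end{enumerate}
\end{prop}
\begin{proof}
In each formula of Lemma~\ref{th:normal} the three monomials are distinct, so for any positive weights on $z$ and $u$ the terms of least weight do not cancel. The polygon of $K_f$ is therefore generated by the three points $(c_i,d_i)$, and the polygon of $K_{f^*}$ by the three points $(m+n-c_i,\,k+l-d_i)$. Five of the six orderings give the following table.
\[
\begin{array}{c|c|c|c}
(d_0,d_1,d_2)&\text{edges for }K_f&\text{edges for }K_{f^*}&\text{widths in }N\\ \hline
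(0,\,k,\,k+l)&\text{none}&\text{none}&\text{none}\\
(k,\,0,\,k+l)&[m,\,k]&\text{none}&m\\
(0,\,k+l,\,k)&\text{none}&[n,\,l]&n\\
(k,\,k+l,\,0)&[m+n,\,k]&[n,\,k+l]&n,\ m+n\\
(k+l,\,0,\,k)&[m,\,k+l]&[m+n,\,l]&m,\ m+n
\end{array}
\]

In the remaining ordering $(k+l,k,0)$, both polygons have the vertices $(0,k+l)$ and $(m+n,0)$. The third point is $(m,k)$ for $K_f$ and $(n,l)$ for $K_{f^*}$. These two points are symmetric about the midpoint of the chord joining the two vertices. If they lie on the chord, then $N$ has a single edge, of width $2m+2n$. Otherwise exactly one of them lies below the chord. One polygon then has the two edges $[m,l]$ and $[n,k]$, and the other has the single edge $[m+n,k+l]$, whose steepness lies strictly between $l/m$ and $k/n$. So $N$ has three edges, and the second has width $m+n$.

This proves (1) and (2). In the first two rows of the table $K_{f^*}$ is a unit, and discarding those rows gives (3).
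\end{proof}

The conclusions of the proposition do not involve the type at $w_0$. We can thus compare two curves at $z_0$ without knowing anything about them at $w_0$.

\begin{proof}[Proof of Theorem~\ref{th:type}]
Suppose that the statement fails at $z_0$. Exchanging $f$ and $g$ if necessary, we have $m+n<\tilde m+\tilde n$. Replacing a curve by its dual reverses its type and does not change the metric (\ref{eq:metric}), so we may assume that $m\leq n$ and $\tilde m\leq\tilde n$. The set $E$ of Lemma~\ref{th:orders} is the same for $f$ and $g$. Comparing its least positive element for the two curves gives
\[
\tilde m=m\leq n<\tilde n .
\]

Since $S$ is compact and $g^*$ is not constant, $g^*$ meets every line in $\CP^2$. Choose $w_0$ with $g^*(w_0)\perp g^*(z_0)$, so that $K_{g^*}(z_0,w_0)=0$. By (\ref{eq:product}), the polygon $N$ at $(z_0,w_0)$ is the same for $f$ and $g$.

We apply Proposition~\ref{th:polygon} to both curves. By (3) for $g$, the polygon has an edge. By (1), a second edge would have width equal to both $m+n$ and $m+\tilde n$, so there is only one edge. By (3) for $g$ and (2) for $f$, its width lies in
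\[
\{\tilde n,\ 2m+2\tilde n\}\cap\{m,\ n,\ 2m+2n\}.
\]
Since $m\leq n<\tilde n$, this forces $\tilde n=2m+2n$. The lists (\ref{eq:orders}) for $f$ and $g$ now show that $E$ contains
\[
0<m<m+n<2m+n<\tilde n<m+\tilde n<2m+\tilde n<m+2\tilde n<2m+2\tilde n .
\]
These are nine distinct numbers, which contradicts Lemma~\ref{th:orders}.
\end{proof}

\section{Congruence}\label{sec:cong}
Let $f$ and $g$ be full curves whose Gauss transforms induce the same metric $\gamma|dz|^2$. By Corollary~\ref{th:hol} and (\ref{eq:equiv}), Theorem~\ref{th:main} follows once we show that
\begin{equation}\label{eq:goal}
g=Uf\quad\text{or}\quad g=Uf^*\qquad\text{for some }U\in U(3).
\end{equation}
Since $(Uf)^*=\bar Uf^*$, this statement is unchanged if $f$ or $g$ is replaced by its dual, or if $f$ and $g$ are exchanged.

\begin{prop}\label{th:compact}
If $S$ is compact, then (\ref{eq:goal}) holds.
\end{prop}
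\begin{proof}
Lagrange's identity gives $\gamma_f=|f\times f'|^2/|f|^4$. So by (\ref{eq:ab}),
\begin{equation}\label{eq:gammas}
\gamma_f=\frac{|a|^2|f^*|^2}{|f|^4},\qquad
\gamma_{f^*}=\frac{|b|^2|f|^2}{|f^*|^4},\qquad
\gamma_f\gamma_{f^*}=\frac{|ab|^2}{|\psi_f|^2}.
\end{equation}
Let $\tilde a,\tilde b$ be the corresponding germs for $g$. The ratio $\gamma_g\gamma_{g^*}/(\gamma_f\gamma_{f^*})$ does not depend on the local coordinate. Near each point it equals $|\tilde a\tilde b/(ab)|^2$, because $|\psi_f|=|\psi_g|$. By Theorem~\ref{th:type}, $ab$ and $\tilde a\tilde b$ vanish to the same order. The logarithm of the ratio is therefore harmonic on all of $S$, and the ratio is constant.

Let $S^\circ$ be the complement of the finite set of points where $f$ or $g$ has type different from $(1,1)$. On $S^\circ$ define
\[
\theta=\tfrac12\log(\gamma_f/\gamma_{f^*}),\qquad
\tilde\theta=\tfrac12\log(\gamma_g/\gamma_{g^*}).
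\]
Put $X=\tanh\theta$ and $\tilde X=\tanh\tilde\theta$. Up to sign, these are the cosines of the two K\"ahler angles. Since $\gamma=\gamma_f+\gamma_{f^*}$, we have $\gamma_f\gamma_{f^*}=\gamma^2/(4\cosh^2\theta)$, and likewise for $g$. Hence
\begin{equation}\label{eq:cosh}
\cosh\tilde\theta=c\cosh\theta
\end{equation}
for a constant $c>0$. We claim that $c=1$.

By (\ref{eq:gammas}), $2\theta=\log|a/b|^2+3\log|f^*|^2-3\log|f|^2$, so
\[
\theta_{z\bar z}=\tfrac32(\gamma_{f^*}-\gamma_f)=-\tfrac32\gamma X .
\]
It follows that
\[
(\log\cosh\theta)_z=X\theta_z,\qquad
(\log\cosh\theta)_{z\bar z}=(1-X^2)|\theta_z|^2-\tfrac32\gamma X^2 .
\]
The same formulae hold for $\tilde\theta$, and by (\ref{eq:cosh}) the left hand sides are the same for $\theta$ and $\tilde\theta$. If $c\neq1$, exchange $f$ and $g$ if necessary so that $c>1$. Then $\tilde X^2>X^2$ everywhere on $S^\circ$. The first formula gives $\tilde\theta_z=X\theta_z/\tilde X$, and substituting this in the second gives
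\[
\Bigl(1-\frac{X^2}{\tilde X^2}\Bigr)|\theta_z|^2=\tfrac32\gamma\,(X^2-\tilde X^2).
\]
The left hand side is non-negative and the right hand side is negative. This contradiction proves the claim.

Thus $\tilde\theta^2=\theta^2$. Both functions are real analytic and $S^\circ$ is connected, so $\tilde\theta=\theta$ or $\tilde\theta=-\theta$ throughout. Since $\gamma_g+\gamma_{g^*}=\gamma_f+\gamma_{f^*}$, we get $\gamma_g=\gamma_f$ or $\gamma_g=\gamma_{f^*}$. Lemma~\ref{th:calabi} now gives (\ref{eq:goal}).
\end{proof}

Now let $S$ be arbitrary, and let $Z\subset F$ be the Zariski closure of $\psi_f(S)$. It is an irreducible projective variety of positive dimension. The isometry $A$ with $\psi_g=A\circ\psi_f$ is defined on the span of $Z$ and maps $Z$ into $F$. The two projections $F\to\CP^2$, applied before and after $A$, give four morphisms
\[
x,\ y,\ \tilde x,\ \tilde y:Z\to\CP^2 .
\]
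Their compositions with $\psi_f$ are $f$, $f^*$, $g$ and $g^*$. Since $A$ is an isometry, for all $p,q\in Z$ and suitable lifts we have
\begin{equation}\label{eq:onZ}
\langle x(p),x(q)\rangle\,\langle y(p),y(q)\rangle
=\langle\tilde x(p),\tilde x(q)\rangle\,\langle\tilde y(p),\tilde y(q)\rangle .
\end{equation}

We will use Bertini's theorem in the following form \cite[Theorem 3.3.1]{Laz}: under a dominant morphism from an irreducible variety to $\CP^2$, the preimage of a general line is irreducible.

\begin{prop}\label{th:dense}
If $\dim Z\geq2$, then (\ref{eq:goal}) holds.
\end{prop}
\begin{proof}
Suppose that both $x(Z)$ and $y(Z)$ are curves. The equation $x\cdot y=0$ does not hold identically on the irreducible surface $x(Z)\times y(Z)$, because $f$ is full. This would give $\dim Z\leq1$. So, after replacing $f$ by $f^*$ if necessary, $x$ is surjective.

For $q\in Z$ let $H_q=x^{-1}(x(q)^\perp)$. For $q$ in a dense Zariski open set, $H_q$ is irreducible by Bertini's theorem. The left hand side of (\ref{eq:onZ}) vanishes for $p\in H_q$, so for each such $q$
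\[
\tilde x(H_q)\subset\tilde x(q)^\perp\qquad\text{or}\qquad
\tilde y(H_q)\subset\tilde y(q)^\perp .
\]
Orthogonality is an algebraic condition on $Z\times\bar Z$, so each alternative defines a constructible set of points $q$. One of these sets contains a dense open set. After replacing $g$ by $g^*$ if necessary, the first alternative holds for general $q$.

For general $q$, the set $\tilde x(H_q)$ is not a point. Indeed, any two of the sets $H_q$ meet, because $x$ is surjective, and the general ones cover a dense subset of $Z$. If $\tilde x$ were constant on each of them, it would be constant on $Z$.

Thus, for general $q$, the line $\tilde x(q)^\perp$ is spanned by $\tilde x(H_q)$, which depends only on $x(q)$. Hence $\tilde x=T\circ x$ for a rational map $T$ from $\CP^2$ to itself. For general $\xi\in\CP^2$, the map $T$ is non-constant on the line $\xi^\perp$, and
\begin{equation}\label{eq:perp}
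T(\xi^\perp)\subset T(\xi)^\perp .
\end{equation}
The map $T$ is dominant. Otherwise the closure of its image would be an irreducible curve containing the non-constant image of $\xi^\perp$. By (\ref{eq:perp}) this curve would be a line, whereas $g$ is full.

Write $T$ using three homogeneous polynomials of degree $\delta$ with no common factor. By Bertini's theorems on irreducibility and smoothness, a general linear combination of them defines an irreducible and reduced curve of degree $\delta$. For general $\xi$ the line $T(\xi)^\perp$ is general, and by (\ref{eq:perp}) the corresponding curve contains the line $\xi^\perp$. Hence $\delta=1$, and $T$ is an invertible linear map. It preserves orthogonality by (\ref{eq:perp}), so it is a multiple of a unitary map. Composing $\tilde x=T\circ x$ with $\psi_f$ gives (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
It remains to treat the case $\dim Z=1$. Let $\Sigma$ be the normalisation of $Z$, which is a compact connected Riemann surface, and regard $x,y,\tilde x,\tilde y$ as maps on $\Sigma$. The map $\psi_f$ lifts to a non-constant holomorphic map $\iota:S\to\Sigma$, with $f=x\circ\iota$ and $g=\tilde x\circ\iota$. In particular $x$ and $\tilde x$ are full.

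The identities $y=x^*$ and $\tilde y=\tilde x^*$ hold on the open set $\iota(S)$, and hence on $\Sigma$. So $\psi_{\tilde x}=A\circ\psi_x$, and the Gauss transforms of $x$ and $\tilde x$ induce the same metric on $\Sigma$. Proposition~\ref{th:compact} gives $\tilde x=Ux$ or $\tilde x=Ux^*$, and composing with $\iota$ gives (\ref{eq:goal}).
\end{proof}

We finish with higher dimensions. Let $f:S\to\CP^r$ be a holomorphic curve that lies in no hyperplane. Let $f_j=[f\wedge f'\wedge\dots\wedge f^{(j)}]$ for $0\leq j<r$, let $f_{-1}$ and $f_r$ be constant, and put $\gamma_j=\gamma_{f_j}$. For $0\leq j<r$ the function $\gamma_j$ is not identically zero, and away from its zeros it satisfies the Pl\"ucker formula \cite[Chapter 2, \S4]{GH}
\begin{equation}\label{eq:toda}
\partial_z\partial_{\bar z}\log\gamma_j=\gamma_{j-1}-2\gamma_j+\gamma_{j+1}.
\end{equation}
Each linearly full superminimal map to $\CP^r$ is obtained from such a curve and an index $0\leq p\leq r$, as the orthogonal complement of the span of $f,\dots,f^{(p-1)}$ in the span of $f,\dots,f^{(p)}$. Its induced metric is $(\gamma_{p-1}+\gamma_p)|dz|^2$; see \cite{EW,BJRW}.

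\begin{proof}[Proof of Theorem~\ref{th:finite}]
The holomorphic curve $f_{p-1}\otimes f_p$ induces the given metric, so it has degree $d$. By Lemma~\ref{th:calabi}, the divisor $D$ of its kernel $K_{f_{p-1}}K_{f_p}$ on $S\times\bar S$ depends only on the metric. The kernel is positive on the diagonal, so $D$ contains no curve $S\times\{w\}$. Each component of $D$ therefore meets $S\times\{w\}$, and the total intersection number is $d$. Thus $D$ has at most $d$ components counted with multiplicity, and there are at most $2^d$ possibilities for the divisor of $K_{f_{p-1}}$.

It remains to show that this divisor determines the map. Suppose that the kernels of two holomorphic curves $h$ and $k$ have the same divisor. Restricting to $S\times\{w\}$ shows that $h^{-1}\mathcal O(1)$ and $k^{-1}\mathcal O(1)$ are isomorphic line bundles. Under such an isomorphism $K_h/K_k$ is a holomorphic function on $S\times\bar S$, so it is constant and $\gamma_h=\gamma_k$.

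Hence the divisor of $K_{f_{p-1}}$ determines $\gamma_{p-1}$, and the metric then determines $\gamma_p$. Formula (\ref{eq:toda}) gives $\gamma_{p-2},\gamma_{p-3},\dots$ in turn, up to the first term that vanishes identically. This determines $p$ and $\gamma_0$. By Lemma~\ref{th:calabi}, $\gamma_0$ determines $r$ and the unitary equivalence class of $f$.
\end{proof}

\section{Conclusion}
For superminimal surfaces in $\CP^2$, the K\"ahler angle can be omitted from the congruence theorems of \cite{BJRW,BW}, provided that complex conjugation is allowed. We record two consequences and the part of the problem that is left open.

(i) Intrinsic symmetries are extrinsic. Let $\phi:S\to\CP^2$ be superminimal, and let $\rho$ be a holomorphic or antiholomorphic automorphism of $S$ that preserves the induced metric. Then $\phi\circ\rho$ is superminimal. For a Gauss transform $\phi_f$ and antiholomorphic $\rho$, this holds because $\phi_f\circ\rho$ is the conjugate of the Gauss transform of $\overline{f\circ\rho}$. By Theorem~\ref{th:main}, $\phi\circ\rho=R\circ\phi$ for an isometry $R$ of $\CP^2$.

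(ii) For $r=2$, equation (\ref{eq:toda}) is the $SU(3)$ Toda system
\[
(v_0)_{z\bar z}=e^{v_1}-2e^{v_0},\qquad (v_1)_{z\bar z}=e^{v_0}-2e^{v_1}.
\]
Every smooth real solution is locally of the form $(\log\gamma_f,\log\gamma_{f^*})$ for a full curve $f$; see \cite{JW}. Theorem~\ref{th:main}, in the form (\ref{eq:goal}), shows that a solution on a connected domain is determined by the single function $e^{v_0}+e^{v_1}$, up to exchanging $v_0$ and $v_1$.

(iii) In higher dimensions the target must be fixed and the maps must be linearly full. The conic $f=(1,\sqrt2z,z^2)$ has $|f|^2=|f^*|^2=(1+|z|^2)^2$, so its Gauss transform induces the same metric as a rational normal quartic in $\CP^4$. We do not know whether two linearly full superminimal maps to the same $\CP^r$, $r\geq3$, with the same metric must be congruent. The proof of Proposition~\ref{th:compact} does not extend directly, since it uses the fact that the two neighbouring terms $\gamma_{p-2}$ and $\gamma_{p+1}$ in (\ref{eq:toda}) vanish.

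\end{document}
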